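\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\hW}{\widehat W}

\begin{document}

\title{Unconditional Zero Repulsion for Quadratic Twists of an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, S. Marshall proved that the noncentral zeros of $L(s,E_d)$ stay at distance $|d|^{-1/4+o(1)}$ from the central point when the twist $E_d$ has analytic rank zero, and for certain twists of rank one. We prove a gap of $|d|^{-111/256-\epsilon}$ for every twist of analytic rank at most one with no hypothesis, by passing the Burgess exponent in a neighbourhood of the central point. We also extend the conditional theorem to all such twists, with a smaller error term.
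\end{abstract}

\maketitle

\section{Introduction}

In numerical experiments with elliptic curves of moderate conductor, S. J. Miller \cite{Mi} found far fewer zeros close to the central point than the orthogonal random matrix model suggests. Due\~nez, Huynh, Keating, Miller and Snaith \cite{DHKMS} modelled this by discarding the matrices whose characteristic polynomial is small at $1$. Marshall \cite{Ma} showed under the Riemann hypothesis that quadratic twists have a corresponding hard gap.

Fix an elliptic curve $E/\Q$ of conductor $M$. For a fundamental discriminant $d$, let $L(s,E_d)$ be the $L$-function of the twist of $E$ by $d$, normalised to have centre $1/2$, and let $r_d$ be its order of vanishing there. The remaining nontrivial zeros fall into pairs $1/2\pm z$. We list the numbers $|z|$, one for each pair and with multiplicity, as
\[
0<\delta_{d,1}\le\delta_{d,2}\le\cdots,
\]
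and write $\delta_d=\delta_{d,1}$. Under the Riemann hypothesis, $\delta_d$ is the height of the first zero above the real axis. Theorem 1 of \cite{Ma} asserts, under that hypothesis and for $(d,M)=1$, that
\[
\frac{\ln\delta_d}{\ln|d|}\ge-\frac14+O_{E,\epsilon}\big((\ln\ln|d|)^{-1+\epsilon}\big)
\]
if $r_d=0$. It gives the same for $r_d=1$ if $d$ satisfies sign, congruence and coprimality conditions set by an auxiliary discriminant.

Here we obtain a gap without the Riemann hypothesis, and remove all of these side conditions on $d$.

\begin{theorem}
\label{repel}
Let $d$ range over all fundamental discriminants with $r_d\le1$.
\begin{enumerate}
\item[(i)] Unconditionally,
\[
\delta_d\gg_{E,\epsilon}|d|^{-111/256-\epsilon}.
\]
More generally, $\delta_{d,j}\gg_{E,j,\epsilon}|d|^{-111/(256j)-\epsilon}$ for each $j\ge1$.
\item[(ii)] Let $0<\eta<1/4$. Unconditionally, $\delta_d\ge|d|^{-1/4-\eta}$ with at most $O_{E,\eta,\epsilon}(D^{1-4\eta+\epsilon})$ exceptions in the range $|d|\le D$.
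\item[(iii)] If $L(s,E_d)$ satisfies the Riemann hypothesis, then as $|d|\to\infty$,
\[
\frac{\ln\delta_d}{\ln|d|}\ge-\frac14-\frac{\ln2+o_E(1)}{2\ln\ln|d|}.
\]
\end{enumerate}
\end{theorem}

As $111/512<1/4$, part (i) shows that for large $|d|$ the region $0<|s-1/2|\le|d|^{-1/4}$ contains at most one pair of zeros. Such zeros would be simple, and by symmetry would be real or lie on the critical line. Goldfeld's conjecture, a proof of which is announced in \cite{OA}, implies that $r_d\le1$ for a density one set of $d$; we do not use this. For the other twists we have a conditional result.

\begin{theorem}
\label{higher}
Let $d$ range instead over the fundamental discriminants for which $E_d$ satisfies the full Birch and Swinnerton-Dyer conjecture, with no restriction on $r_d$. Then {\rm(i)} and {\rm(ii)} remain true, and {\rm(iii)} holds with right hand side $-1/4+O_E(1/\ln\ln|d|)$.
\end{theorem}

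\subsection{Relation to subconvexity and to random matrix heuristics}

We follow \cite{Ma} in using Jensen's formula to play an arithmetic lower bound for the leading Taylor coefficient against an upper bound for the $L$-function nearby. An upper bound of $|d|^{\vartheta}$ gives a gap of $|d|^{-1/4-\vartheta/2-\epsilon}$. In particular the Lindel\"of hypothesis suffices for the exponent $1/4$, as Marshall points out.

The Weyl exponent $\vartheta=1/3$ of Conrey--Iwaniec \cite{CI} and Petrow--Young \cite{PY} cannot be used here, as it rests on the positivity of central values and we need a bound on a disc. There, the best published result we know for general $d$ is the Burgess exponent $3/8$ of Bykovskii \cite{By} and Blomer--Harcos \cite{BH}, which would give $7/16=112/256$ in (i). Most of our work goes into lowering $3/8$ to $47/128$. The upper bounds behind (ii) and (iii) are quick consequences of theorems of Heath-Brown \cite{HB} and Chandee--Soundararajan \cite{CS}.

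We use amplification \cite{DFI,IS}, and regard the form attached to $E$ as an oldform of level $M|d|$, as in \cite{By} and the work of Fouvry, Kowalski and Michel \cite{FKM}. Bounding each off-diagonal term separately gives the exponent $3/8$. The new step is to arrange these terms as a trilinear form whose kernel is the Frobenius trace of the Legendre family, and to find cancellation in it. For this we need a stratification, in the sense of Fouvry and Katz \cite{FK}, of a sum in five variables. We get it from mean values, an idea due to Xu \cite{Xu} and developed in \cite{FKMS}.

We have not been able to prove the exponent $1/4$ unconditionally for every $d$ with $r_d\le1$, nor to show that it is optimal. It is expected to be, because the model of \cite{CKRS} predicts infinitely many nonzero central values of size $|d|^{-1/2+o(1)}$. Note also that all these gaps tend to zero when measured against the mean spacing of the zeros. They therefore do not by themselves restrict the limiting distribution of the rescaled first zero, and we claim no conflict with the Katz--Sarnak heuristics.

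\section{Proof of Theorem \ref{repel} in the even case}

Implied constants may depend on $E$ and $\epsilon$, and $\epsilon$ may change from line to line. Factor $d=d_1d_2$ into fundamental discriminants (allowing $1$), where $d_1$ is composed of primes dividing $2M$ and $(d_2,2M)=1$. There are finitely many possible $d_1$, and $E_{d_1}$ has good reduction outside $2M$. On replacing $E$ by $E_{d_1}$, we may assume for the rest of the paper that $(d,2M)=1$. We may also take $q=|d|$ to be large.

Then $q$ is odd and squarefree, and $\chi=\chi_d$ is the Jacobi symbol modulo $q$. The curve $E_d$ has conductor $Mq^2$, and its root number $\varepsilon_d$ is $\chi(-M)$ times that of $E$. Let $f(z)=\sum\lambda(n)n^{1/2}e(nz)$ be the newform attached to $E$, so that $L(s,E_d)=\sum\lambda(n)\chi(n)n^{-s}$. Put
\[
L^*_d=\frac{L^{(r_d)}(1/2,E_d)}{r_d!},\qquad
B_d=1+\max_{|z|\le1/4}q^{-2|z|}\,|L(1/2+z,E_d)|.
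\]
Jensen's formula for $z^{-r_d}L(1/2+z,E_d)$ on a disc of radius $R\le1/4$ gives
\begin{equation}
\label{jensen}
(\delta_{d,j}/R)^{2j}\ge|L_d^*|\,R^{r_d}q^{-2R}B_d^{-1}.
\end{equation}

If $\tau(\chi)$ is the Gauss sum, then
\[
\tau(\chi)L(1/2,E_d)=\sum_{u\bmod q}\chi(u)\,2\pi\int_0^\infty f(u/q+it)\,dt.
\]
By the Manin--Drinfeld theorem, the modular symbols on the right lie in a lattice in $\C$ that depends only on $E$. When $r_d=0$ this gives the well known bound
\begin{equation}
\label{lower}
|L_d^*|\gg q^{-1/2}.
\end{equation}
Section \ref{oddsect} proves (\ref{lower}) for $r_d=1$, and nothing else in the present section depends on the parity. We need two sets of estimates for $B_d$.

\begin{prop}
\label{easyprop}
We have $\sum_{|d|\le D}B_d^2\ll D^{1+\epsilon}$. If $L(s,E_d)$ satisfies the Riemann hypothesis, then $\ln B_d\le(\ln2+o(1))\ln q/\ln\ln q$.
\end{prop}

\begin{prop}
\label{subprop}
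We have $B_d\ll q^{47/128+\epsilon}$.
\end{prop}

With $R=1/\ln q$ and $r_d\le1$, the inequalities (\ref{jensen}) and (\ref{lower}) give
\[
\delta_{d,j}^{2j}\gg q^{-1/2}B_d^{-1}(\ln q)^{-2j-1}.
\]
Parts (i) and (iii) follow on inserting the two pointwise bounds. An exception to (ii) must have $B_d\gg q^{2\eta-\epsilon}$, so (ii) follows from the mean square bound applied in dyadic ranges.

\subsection{Proof of Proposition \ref{easyprop}}

Let $Q=q\sqrt M/2\pi$ and
\[
S(N)=\sum_{n\ge1}\frac{\lambda(n)\chi(n)}{\sqrt n}\cdot\frac nN e^{-n/N}.
\]
The functional equation says that $S(Q^2/N)=\varepsilon_dS(N)$, whence
\[
Q^z\Gamma(1+z)L(1/2+z,E_d)=\int_0^QS(N)\big((Q/N)^z+\varepsilon_d(Q/N)^{-z}\big)\frac{dN}N.
\]
As $S(N)$ decays rapidly when $N\to0$, we obtain
\begin{equation}
\label{BS}
B_d\ll1+\int_1^Q|S(N)|\frac{dN}N.
\end{equation}
Corollary 2 of \cite{HB} states that
\[
\sum_{|d|\le D}\Big|\sum_{n\le Y}a_n\chi_d(n)\Big|^2\ll(DY)^\epsilon(D+Y)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|.
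\]
For $1\le N\ll D$ we may truncate $S(N)$ at $Y=D^{1+\epsilon}$, and so $\sum_{|d|\le D}|S(N)|^2\ll D^{1+\epsilon}$. The first assertion now follows from (\ref{BS}) by Cauchy--Schwarz.

By \cite[Section 4]{CS}, an $L$-function of fixed degree and analytic conductor $C$ that satisfies the Riemann hypothesis and the Ramanujan bound has
\[
\ln|L(1/2)|\le\Big(\frac{\ln2}2+o(1)\Big)\frac{\ln C}{\ln\ln C}.
\]
Apply this to $L(s+it,E_d)$, for which $C\asymp q^2(1+|t|)^2$. We find that
\[
\Big|\frac{L(s,E_d)}{s+1}\Big|\le\exp\Big((\ln2+o(1))\frac{\ln q}{\ln\ln q}\Big)
\]
on the critical line, and hence for $\Re s\ge1/2$ by Phragm\'en--Lindel\"of. For $|z|\le1/4$ and $\Re z<0$, the functional equation gives $L(1/2+z,E_d)\ll q^{2|z|}|L(1/2-z,E_d)|$. This proves the second assertion.

\subsection{Proof of Proposition \ref{subprop}}

For odd squarefree $q$, define
\[
K_q(m,n)=q^{-1/2}\sum_{x\bmod q}\Big(\frac{x(x+m)(x+n)}q\Big).
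\]
This is multiplicative in $q$, and $|K_p|\le2$ by Hasse's bound. We deduce the proposition from the following estimate, which is proved in Section \ref{trisect}.

\begin{prop}
\label{triprop}
Let $q$ be odd and squarefree and $1\le X\le q$. Let $\alpha$, $\beta$ and $x$ be sequences bounded by $1$, with $\alpha$ and $\beta$ supported in $[-X,X]$. Then
\[
\sum_{m,n}\alpha_m\beta_nx_{m-n}K_q(m,n)\ll q^\epsilon(\|\alpha\|_2\|\beta\|_2)^{1/2}X^{7/8}(X^4+q^{5/2})^{1/8}.
\]
\end{prop}

Set $Z=q^{5/16}$. By (\ref{BS}) it is enough to show that $S(N)\ll q^{47/128+\epsilon}$ for $1\le N\le Q$. The trivial bound $S(N)\ll N^{1/2+\epsilon}$ does this when $N\le q/Z$. We may therefore assume that $y=q/(2\pi N)$ satisfies $1\ll y\le Z$.

\medskip
\noindent\emph{The sum as an inner product.}
Let $G=GL_2^+(\R)/\R^\times$. For $(\ell,M)=1$, let $\HH_\ell$ be the set of integer matrices
\[
\gamma=\begin{pmatrix}a_1&b_1\\ b_2&a_2\end{pmatrix},\qquad\det\gamma=\ell,\quad M\mid b_2,
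\]
taken up to sign, and let $\Gamma=\HH_1$. The function $\phi(g)=(f|_2g)(i)$ on $\Gamma\backslash G$ is bounded.

Matrices act on the right on $\PP=\PP^1(\Z/q\Z)$. Consider the functions $\Psi$ on $\PP\times G$ with $\Psi(P,\gamma g)=\Psi(P\gamma,g)$ for $\gamma\in\Gamma$, normed by $\|\Psi\|^2=\int_{\Gamma\backslash G}\sum_P|\Psi(P,g)|^2dg$. Restriction to $P=(0:1)$ identifies this Hilbert space with $L^2(\Gamma_0(Mq)\backslash G)$. For $(\ell,Mq)=1$, the normalised Hecke operators become
\[
T_\ell\Psi(P,g)=\ell^{-1/2}\sum_{\gamma\in\Gamma\backslash\HH_\ell}\Psi(P\gamma^{-1},\gamma g).
\]
They are self-adjoint, and $T_{\ell_1}T_{\ell_2}=T_{\ell_1\ell_2}+1_{\ell_1=\ell_2}$ for primes $\ell_1,\ell_2$.

A matrix in $\HH_q$ has rank one modulo each $p\mid q$, and taking its row space gives a bijection $\Gamma\backslash\HH_q\to\PP$. Let $\sigma_P$ correspond to $P$, so that we may take $\sigma_{(1:u)}=\left(\begin{smallmatrix}1&u\\0&q\end{smallmatrix}\right)$. The function $\Phi(P,g)=\phi(\sigma_Pg)$ lies in our space and corresponds to the oldform $qf(qz)$. Hence
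\[
T_\ell\Phi=\lambda(\ell)\Phi,\qquad\|\Phi\|^2\ll|\PP|\ll q^{1+\epsilon}.
\]

The mean value property of holomorphic functions provides a fixed $\kappa_0\in C_c^\infty(G)$ with $\int_G\phi(gh)\overline{\kappa_0(h)}dh=\phi(g)$ for all $g$. Put $g_y=\mathrm{diag}(y,1)$ and $\psi(x_1:x_2)=\chi(x_1x_2)$, and define
\[
\Psi(P,g)=\sum_{\gamma\in\Gamma}\psi(P\gamma^{-1})\kappa_0(g_y^{-1}\gamma g).
\]
Unfolding gives
\begin{align}
\label{period}
\langle\Phi,\Psi\rangle&=\sum_{u\bmod q}\chi(u)\frac yq\,f\Big(\frac{u+iy}q\Big)=\frac{\tau(\chi)}{2\pi}S(N),\\
\label{geom}
\langle T_\ell\Psi,\Psi\rangle&=\ell^{-1/2}\sum_{\gamma\in\HH_\ell}C(\gamma)\,\kappa(g_y^{-1}\gamma g_y),
\end{align}
where $\kappa(g)=\int_G\kappa_0(gh)\overline{\kappa_0(h)}dh$ and
\[
C(\gamma)=\sum_P\psi(P)\psi(P\gamma)=\sum_{u\bmod q}\chi\big(u(a_1+b_2u)(b_1+a_2u)\big).
\]
Since $\kappa$ has compact support, only matrices with $a_1,a_2,b_1/y,b_2y\ll\sqrt\ell$ occur in (\ref{geom}).

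Write $m=a_1a_2$ and $n=b_1b_2$, so that $\ell=m-n$. For $(\ell,q)=1$ we have
\begin{equation}
\label{corr}
C(\gamma)=\prod_{p\mid q}\Big(p^{1/2}K_p(m,n)+p\Big(\frac np\Big)1_{p\mid(a_1,a_2)}+p\Big(\frac mp\Big)1_{p\mid(b_1,b_2)}\Big).
\end{equation}
Indeed, if $p\nmid a_2b_2$, the substitution $x=a_2b_2u$ turns the sum modulo $p$ into $p^{1/2}K_p(m,n)$. If $p\mid b_2$, the sum equals $(\frac mp)(p1_{p\mid b_1}-1)$, while $p^{1/2}K_p(m,0)=-(\frac mp)$. The case $p\mid a_2$ is symmetric.

\medskip
\noindent\emph{Amplification.}
Let $\mathcal A=\sum_{\ell\in\mathcal P}\lambda(\ell)T_\ell$, where $\mathcal P$ is the set of primes in $[Z,2Z]$ not dividing $Mq$. The prime number theorem for $L(s,f\times f)$ shows that $\mathcal A$ acts on $\Phi$ by a scalar $\gg Z/\ln Z$. By (\ref{period}) and Cauchy--Schwarz,
\[
|S(N)|^2\ll q^\epsilon Z^{-2}\|\mathcal A\Psi\|^2.
\]
We expand the square using the Hecke relation and (\ref{geom}). For $\ell=1$ there are $O(1)$ matrices with $mn\ne0$, and each has $|C(\gamma)|\le q$. Next let $\ell$ be $1$ or a product of two primes in $\mathcal P$, and consider the terms with $n=0$. There are $O(1)$ choices of $(a_1,a_2)$, and $|C(\gamma)|\le\gcd(b_1,b_2,q)$ by (\ref{corr}). The sum of $|C(\gamma)|$ over these terms is thus $\ll q+q^\epsilon yZ\ll q$. The same argument applies when $m=0$. Consequently
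\begin{equation}
\label{amplified}
|S(N)|^2\ll q^\epsilon\Big(\frac qZ+\frac{|\Sigma|}{Z^3}\Big),\qquad
\Sigma=\sum_{\gamma:\,mn\ne0}x_{m-n}C(\gamma)\kappa(g_y^{-1}\gamma g_y),
\end{equation}
where
\[
x_\ell=Z\ell^{-1/2}\sum_{\substack{\ell_1,\ell_2\in\mathcal P\\ \ell_1\ell_2=\ell}}\lambda(\ell_1)\lambda(\ell_2)
\]
is bounded and supported in $[Z^2,4Z^2]$.

\medskip
\noindent\emph{The off-diagonal terms.}
Fix $\varrho\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,4]$. Then $\kappa(g)\varrho(\det g)$ is a fixed smooth function of the four entries of $g$, supported in a cube $[-c,c]^4$. The factor $\kappa(g_y^{-1}\gamma g_y)$ in $\Sigma$ is its value at $(a_1,b_1/y,b_2y,a_2)/Z$. We restrict the variables to the corresponding box and separate them by Fourier inversion, at a cost of $O(1)$.

Now multiply out (\ref{corr}), and collect the terms with given $m$ and $n$. With $X=c^2Z^2\asymp q^{5/8}$, this bounds $\Sigma$ by $q^{1/2+\epsilon}$ times a supremum of expressions
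\begin{equation}
\label{piece}
(q_1q_2)^{1/2}\Big|\sum_{m,n}\alpha_m\beta_nx_{m-n}K_{q_0}(m,n)\Big|,\qquad q=q_0q_1q_2.
\end{equation}
Here $\alpha$ and $\beta$ are supported on the nonzero multiples in $[-X,X]$ of $q_1^2$ and $q_2^2$ respectively. By the divisor bound we may normalise them to be at most $1$ in absolute value.

If $q_1q_2>X^{1/12}$, then (\ref{piece}) is trivially $\ll q^\epsilon X^2(q_1q_2)^{-3/2}\le q^\epsilon X^{15/8}$. Otherwise $X\le q_0$, and Proposition \ref{triprop} applies. Since $\|\alpha\|_2\|\beta\|_2\ll X/(q_1q_2)$ and $q_0^{5/2}\ll X^4$, it also gives $q^\epsilon X^{15/8}$. Returning to (\ref{amplified}), we conclude that
\[
|S(N)|^2\ll q^\epsilon\big(q/Z+q^{1/2}Z^{3/4}\big)\ll q^{47/64+\epsilon}.
\]

\subsection{Estimating complete sums}

Let $k$ be a finite field of characteristic at least $5$ with quadratic character $\chi_k$, and put $K(m,n)=|k|^{-1/2}\sum_{x\in k}\chi_k(x(x+m)(x+n))$. For $v=(h,m_1,m_2,n_1,n_2)\in k^5$ define
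\begin{equation}
\label{Wdef}
W(v)=\prod_{i,j\in\{1,2\}}K(m_i,n_j)K(m_i+h,n_j+h),\qquad\hW(\xi)=\sum_{v\in k^5}W(v)e_k(\xi\cdot v),
\end{equation}
where $e_k$ is a nontrivial additive character. As $K(tm,tn)=\chi_k(t)K(m,n)$, the function $W$ is invariant under dilation by $k^\times$. It follows that
\begin{equation}
\label{radon}
\hW(\xi)=\hW(0)-|k|\sum_{\xi\cdot v=1}W(v).
\end{equation}
In particular $\hW$ is independent of $e_k$ and invariant under dilation. Our aim is to show that $\hW$ has square root cancellation outside small algebraic sets. Implied constants in this subsection are absolute.

\begin{prop}
\label{stratprop}
There are an integer $N_0$ and closed subschemes $V_1\supseteq V_2\supseteq V_3\supseteq V_4=\emptyset$ of $\A^5$ over $\Z[1/N_0]$, with $\dim V_{j,\Q}\le4-j$, such that for $p\nmid N_0$, $k=\F_p$ and $0\le j\le3$,
\[
\hW(\xi)\ll p^{(5+j)/2}\qquad\text{whenever }\xi\notin V_{j+1}(\F_p).
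\]
\end{prop}

We start with sums in one variable.

\begin{lemma}
\label{line}
Let $(m_\nu,n_\nu)$, $1\le\nu\le r\le8$, be pairs of polynomials in $k[t]$ of degree at most one, with $D_\nu=m_\nu n_\nu(m_\nu-n_\nu)\ne0$. Suppose that $D_1$ has simple roots $t_1\ne t_2$, and that no other $D_\nu$ vanishes at both. Then
\[
\sum_{t\in k}\prod_\nu K(m_\nu(t),n_\nu(t))\ll|k|^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $U\subset\A^1$ be the complement of the roots of all the $D_\nu$. The first cohomology of the elliptic curve $y^2=x(x+m_\nu)(x+n_\nu)$ is a lisse sheaf $\mathcal F_\nu$ on $U$ with trace function $-|k|^{1/2}K(m_\nu,n_\nu)$. It has rank two, is pure of weight one, and is tame because the characteristic is at least $5$.

The first curve has multiplicative reduction at $t_1$ and $t_2$. Thus inertia at either point acts on $\mathcal F_1$ through a nontrivial unipotent group. Moreover the $j$-invariant is nonconstant, so the geometric monodromy of $\mathcal F_1$ is Zariski dense in $SL_2$ \cite[3.5.5]{De}.

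Let $\Pi_i$ be the closed normal subgroup of $\pi_1(U_{\bar k})$ generated by inertia at $t_i$. The Zariski closure of its image on $\mathcal F_1$ is an infinite normal subgroup of $SL_2$, and so is all of $SL_2$. The image of $[\Pi_1,\Pi_2]$ is therefore also dense. On the other hand, $[\Pi_1,\Pi_2]\subseteq\Pi_1\cap\Pi_2$ acts trivially on $\mathcal F_\nu$ for $\nu\ge2$, since that sheaf is unramified at $t_1$ or at $t_2$. Hence $\bigotimes\mathcal F_\nu$ has no geometric coinvariants, and its $H^2_c$ vanishes. Its $H^1_c$ has bounded dimension by the Grothendieck--Ogg--Shafarevich formula, and the lemma follows from Deligne's bound \cite[3.3.1]{De}.
\end{proof}

To each factor of $W$ we attach a triple of linear forms in $v$, namely
\begin{equation}
\label{triples}
\{m_i,\ n_j,\ m_i-n_j\}\qquad\text{or}\qquad\{m_i+h,\ n_j+h,\ m_i-n_j\}.
\end{equation}
Let $\mathcal E$ be the set of twelve forms that occur. In every characteristic they are pairwise nonproportional and span the dual space. Two different triples have at most one form in common.

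\begin{lemma}
\label{means}
For every nonzero $w\in k^5$ we have
\[
\sum_{\xi\in k^5}|\hW(\xi)|^2\ll|k|^{10},\qquad\sum_{\xi\cdot w=0}|\hW(\xi)|^2\ll|k|^9,\qquad\max_\xi|\hW(\xi)|\ll|k|^4.
\]
\end{lemma}

\begin{proof}
The first bound is Parseval's identity, since $W\ll1$. Similarly,
\[
\sum_{\xi\cdot w=0}|\hW(\xi)|^2=|k|^4\sum_{v\in k^5/kw}\Big|\sum_{t\in k}W(v+tw)\Big|^2.
\]
Some form in $\mathcal E$ is nonzero at $w$. A triple containing it then has a second form that is nonzero at $w$, by the linear relation in (\ref{triples}). Discard the lines $v+kw$ on which a form in $\mathcal E$ vanishes identically, or on which two nonconstant forms have a common root. By nonproportionality, these lines make up boundedly many hyperplanes in $k^5/kw$. Lemma \ref{line} applies to every other line, with $t_1,t_2$ the roots of our two forms. The right hand side is therefore $\ll|k|^4(|k|^4\cdot|k|+|k|^3\cdot|k|^2)$, which is the second bound.

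If $\xi\ne0$, choose $w\neq0$ with $\xi\cdot w=0$. Invariance under dilation gives $(|k|-1)|\hW(\xi)|^2\ll|k|^9$, and so $\hW(\xi)\ll|k|^4$. Finally,
\[
\hW(0)=\sum_{h,m_1,m_2}\Big(\sum_{t}\prod_{i=1}^2K(m_i,t)K(m_i+h,t+h)\Big)^2.
\]
Lemma \ref{line} applies to the inner sum, with roots $0$ and $m_1$, unless
\[
hm_1m_2(m_1+h)(m_2+h)(m_1-m_2)=0.
\]
This excludes $O(|k|^2)$ triples, and so $\hW(0)\ll|k|^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stratprop}]
We use $3$-adic sheaves over $\Z[1/6]$. Take the quadratic Kummer sheaf of $x(x+m)(x+n)$, extended by zero, and let $\mathcal K$ be its derived direct image with compact supports on the $(m,n)$-plane. A Tate twist $\mathcal W$ of a tensor product of eight pullbacks of $\mathcal K$ has trace function $W$. Let $\mathcal U$ be the derived direct image with compact supports of $\mathcal W$ along
\[
\{(v,\xi):\xi\cdot v=1\}\longrightarrow\A^5,\qquad(v,\xi)\mapsto\xi.
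\]
By (\ref{radon}), $\hW$ is the difference of the trace functions of a complex pulled back from $\mathrm{Spec}\,\Z[1/6]$ and of $\mathcal U(-1)$. Both are constructible, and are mixed in each characteristic by \cite[3.3.1]{De}.

Finitely many lines in $\Q^5$ are intersections of hyperplanes defined by forms in $\mathcal E$. Choose a primitive integer vector $w$ on each, and let $\Omega\subset\A^5$ be the complement of the hyperplanes $\xi\cdot w=0$. We claim that the cohomology sheaves of $\mathcal U$ are lisse on $\Omega$ over $\Z[1/N_0]$, for some $N_0$ divisible by $6$.

To see this, first work over $\C$. The cohomology of $\mathcal K$ is locally constant wherever the pattern of coincidences among $0,-m,-n$ is constant. Thus $\mathcal W$, extended by zero to $\PP^5$, is constructible for the Whitney stratification given by the arrangement of our twelve hyperplanes and the hyperplane at infinity. Every nonempty flat of this arrangement contains a flat of dimension zero, and those are the origin and the points at infinity in the directions $w$. For $\xi\in\Omega$, the projective closure of the hyperplane $\xi\cdot v=1$ avoids all these points. It therefore contains no flat, and is transverse to every stratum.

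The family of these projective hyperplanes is thus proper over $\Omega$, and submersive on each stratum. By Thom's first isotopy lemma \cite[Part I, 1.5]{GM} it is locally trivial as a stratified space, so $\mathcal U$ has locally constant cohomology on $\Omega(\C)$. The same holds for the reduction of $\mathcal U$ modulo $3$. By the comparison theorem, the cohomology of that reduction is lisse on $\Omega_\Q$, and hence on $\Omega$ over some $\Z[1/N_0]$. D\'evissage extends this to all powers of $3$, which proves the claim.

After enlarging $N_0$, we may partition $\A^5\setminus\Omega$ into finitely many locally closed subschemes, smooth of pure relative dimension over $\Z[1/N_0]$, on which both complexes have lisse cohomology. For $1\le j\le3$, let $V_j$ be the closure of the union of those of relative dimension at most $4-j$.

Fix $p\nmid N_0$. Let $Y$ be a connected component of the fibre over $\F_p$ of $\Omega$ or of one of these pieces, and let $e=\dim Y$. On $Y(k)$, for all finite $k\supseteq\F_p$, we may write $\hW=\sum_in_it_i$. Here the $n_i$ are nonzero integers, and the $t_i$ are the trace functions of pairwise nonisomorphic irreducible lisse sheaves $\mathcal G_i$ on $Y$. These are pure by \cite[3.4.1]{De}, and $\sum|n_i|\operatorname{rank}\mathcal G_i$ is bounded independently of $p$. We may assume that the sum is nonempty, and let $\mu$ be the largest weight.

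If $\mathcal G_i$ and $\mathcal G_{i'}$ have weight $\mu$, the trace formula and Deligne's bound give
\[
|k|^{-e-\mu}\sum_{Y(k)}t_i\overline{t_{i'}}=\operatorname{tr}\big(\mathrm{Frob}_k\mid H_c^{2e}(Y_{\overline\F_p},\mathcal G_i\otimes\mathcal G_{i'}^\vee)(e)\big)+o(1)
\]
as $|k|\to\infty$. The eigenvalues of $\mathrm{Frob}_{\F_p}$ on this space have modulus one. By Poincar\'e duality and Schur's lemma, the eigenvalue $1$ occurs once if $i=i'$ and not otherwise. Terms of lower weight contribute $o(1)$. The Ces\`aro mean over $[k:\F_p]$ of $|k|^{-e-\mu}\sum_{Y(k)}|\hW|^2$ is therefore a sum of some of the $n_i^2$, and is at least $1$.

Now compare with Lemma \ref{means}. If $Y$ is the fibre of $\Omega$, the first bound there gives $\mu\le5$. Otherwise $Y$ lies in the union of the hyperplanes $\xi\cdot w=0$, and the second gives $\mu\le9-e$. Since $\hW\ll p^{\mu/2}$ on $Y(\F_p)$, this proves the cases $j=0,1,2$. The case $j=3$ is the last bound of Lemma \ref{means}.
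\end{proof}

\subsection{Proof of Proposition \ref{triprop}}
\label{trisect}

Call the trilinear sum $T$, and let $A_h$ be the matrix with entries $K_q(m,n)K_q(m+h,n+h)$ for $|m|,|n|\le X$. Cauchy--Schwarz in the variable $m-n$ gives
\[
|T|^2\ll X\sum_{|h|\le2X}\Big|\sum_{m,n}\alpha_m\overline{\alpha_{m+h}}\,\beta_n\overline{\beta_{n+h}}\,A_h(m,n)\Big|\le X\|\alpha\|_2\|\beta\|_2\sum_{|h|\le2X}\|A_h\|,
\]
where $\|A_h\|$ is the operator norm. By H\"older's inequality it suffices to prove that
\begin{equation}
\label{fourth}
\sum_{|h|\le2X}\|A_h\|^4\ll q^\epsilon(X^4+q^{5/2}).
\end{equation}

Choose a Schwartz function $\omega\ge0$ with $\omega\ge1$ on $[-2,2]$ and $\widehat\omega$ supported in $[-1,1]$. Extend $A_h$ to all integers $m,n$ and multiply its entries by $(\omega(m/X)\omega(n/X))^{1/2}$. This does not decrease the norm, and the resulting matrix $A$ satisfies $\|A\|^4\le\operatorname{tr}((AA^*)^2)$. Define $W_q$ and $\hW_q$ modulo $q$ as in (\ref{Wdef}), and put $J=q/X\ge1$. By Poisson summation, the left hand side of (\ref{fourth}) is at most
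\begin{equation}
\label{dual}
\sum_{v\in\Z^5}W_q(v)\prod_{i=1}^5\omega(v_i/X)\ll J^{-5}\sum_{\|\xi\|_\infty\le J}|\hW_q(\xi)|.
\end{equation}

The Chinese remainder theorem and invariance under dilation give $\hW_q=\prod_{p\mid q}\hW_p$. For $1\le j\le3$, let $c_j$ be the product of the primes $p\mid q$ with $p\nmid N_0$ and $\xi\in V_j(\F_p)$. Then $c_3\mid c_2\mid c_1\mid q$, and Proposition \ref{stratprop} gives
\[
\hW_q(\xi)\ll q^{5/2+\epsilon}(c_1c_2c_3)^{1/2}.
\]

It remains to count the $\xi$ with given $c_1,c_2,c_3$. By Noether normalisation, there are independent integral linear forms $u_1,\dots,u_5$ in $\xi$ such that $(u_1,\dots,u_{4-j})$ is a finite map on $V_{j,\Q}$ for each $j=1,2,3$. Thus on $V_j$, each $u_i$ with $i>4-j$ satisfies a fixed monic equation whose coefficients are polynomials in $u_1,\dots,u_{4-j}$. We may assume that $N_0$ was chosen so that these equations hold over $\Z[1/N_0]$.

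Choose the integers $u_1,\dots,u_5\ll J$ in turn. Then $u_2$ is confined to $O(q^\epsilon)$ classes modulo $c_3$, $u_3$ to $O(q^\epsilon)$ classes modulo $c_2$, and $u_4$ and $u_5$ to $O(q^\epsilon)$ classes modulo $c_1$. Hence (\ref{dual}) is bounded by $q^{5/2+\epsilon}$ times the maximum of
\[
(c_1c_2c_3)^{1/2}\Big(\frac1J+\frac1{c_3}\Big)\Big(\frac1J+\frac1{c_2}\Big)\Big(\frac1J+\frac1{c_1}\Big)^2.
\]
This is $O(1)$ if $c_1\le J$. If $c_1>J$, it is
\[
\ll(1+q^{1/2}/J)^2q^{1/2}J^{-2}\ll1+q^{3/2}J^{-4}.
\]
Since $q^4J^{-4}=X^4$, we obtain (\ref{fourth}).

\section{The proof in the odd case}
\label{oddsect}

To finish the proof of Theorem \ref{repel} we must establish (\ref{lower}) when $r_d=1$. The argument is that of \cite[Section 3]{Ma} with two changes. We use a finite collection of auxiliary discriminants, and we let them share factors with $d$. The second change calls for the Gross--Zagier formula for ring class characters, in the following form.

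\begin{prop}[Cai--Shu--Tian {\cite[Theorem 1.1]{CST}}]
\label{gz}
Let $F$ be an imaginary quadratic field of discriminant $\Delta<-4$ in which every prime dividing $M$ splits. Let $\theta$ be a primitive ring class character of $F$ of conductor $c$, with $(c,M)=1$. Fix a parametrisation $\varphi:X_0(M)\to E$ with $\varphi(\infty)=0$. Put $P_\theta=\sum_{\mathfrak a}\theta(\mathfrak a)\varphi(P_{\mathfrak a})$, where $P_{\mathfrak a}$, for $\mathfrak a\in\mathrm{Pic}(\Z+c\mathcal O_F)$, are the Heegner points of conductor $c$. Then
\[
L'(1/2,E_F\times\theta)=C_E\,|\Delta c^2|^{-1/2}\,\widehat h_F(P_\theta),
\]
where $C_E=8\pi^2(f,f)/\deg\varphi$ and $\widehat h_F$ is the N\'eron--Tate height over $F$.
\end{prop}

\begin{lemma}
If $r_d=1$, then $|L'(1/2,E_d)|\gg q^{-1/2}$.
\end{lemma}

\begin{proof}
Consider the fundamental discriminants $d_0$ for which $dd_0$ is negative and is a square in $\Q_p$ for every $p\mid2M$. They are prime to $2M$ and satisfy $\chi_{d_0}(-M)=-\chi_d(-M)$, so $E_{d_0}$ has root number $+1$. By \cite[Theorem B]{FH}, if local conditions at finitely many places are met by a quadratic twist of root number $+1$, then they are met by one with nonzero central value. We may therefore choose $d_0$ with $L(1/2,E_{d_0})\ne0$. The conditions depend only on the sign of $d$ and its class modulo $8M$, so $d_0$ can be taken from a finite set depending only on $E$.

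Let $c=\gcd(d,d_0)$ and $\Delta=dd_0/c^2$. Then $\Delta$ is negative, squarefree and congruent to $1$ modulo $8$, and the primes dividing $M$ split in $F=\Q(\sqrt\Delta)$. Let
\[
\theta=\chi_d\circ\mathrm N_{F/\Q}=\chi_{d_0}\circ\mathrm N_{F/\Q}.
\]
This is trivial on the ideles of $\Q$, and so is a ring class character. It is unramified above $p\nmid c$, where one of $\chi_d$ and $\chi_{d_0}$ is unramified. It is tamely ramified above $p\mid c$, because such $p$ are odd and unramified in $F$. Its conductor is therefore $c$. As $\theta$ induces to $\chi_d\oplus\chi_{d_0}$, Proposition \ref{gz} gives
\[
L(1/2,E_{d_0})L'(1/2,E_d)=C_E|dd_0|^{-1/2}\,\widehat h_F(P_\theta).
\]

The left hand side is nonzero, so $P_\theta$ has infinite order. The Galois group of the ring class field over $F$ acts on $P_\theta$ through $\theta$, so the point is defined over $F(\sqrt d)$. By Northcott's theorem, the heights of the nontorsion points of $E$ of degree at most four are bounded away from zero. The lemma follows.
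\end{proof}

\section{The proof in higher rank}

We now prove Theorem \ref{higher}, and may assume that $r=r_d\ge2$. The real period of $E_d$ is $\gg q^{-1/2}$ and its rational torsion is bounded. By the Birch and Swinnerton-Dyer conjecture, $E_d(\Q)$ has rank $r$ and
\[
|L_d^*|\gg q^{-1/2}\,\mathrm{Reg}(E_d).
\]
A $2$-descent bounds $r$ by a constant times the number of primes dividing $2Mq$, so that $r\ll\ln q/\ln\ln q$.

Write $E$ as $y^2=x^3+ax+b$ with $a,b\in\Z$. A nontorsion point of $E_d(\Q)$ gives a rational solution of $dy^2=x^3+ax+b$ with $y\ne0$. If $x=u/v$ in lowest terms, then $d$ divides the nonzero integer $v(u^3+auv^2+bv^3)$. The canonical height of the point equals that of $(x,y\sqrt d)$ on $E$, and is therefore $\gg\ln q$ for large $q$. Minkowski's theorem now gives
\[
\mathrm{Reg}(E_d)\ge(c_0\ln q/r)^r
\]
for a constant $c_0>0$. Take $R=r/\ln q$ in (\ref{jensen}), which is permitted for large $q$. We obtain
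\[
\delta_{d,j}^{2j}\gg q^{-1/2}B_d^{-1}(c_0e^{-2})^r(\ln q)^{-2j}\ge q^{-1/2}B_d^{-1}\exp\big(-O_j(\ln q/\ln\ln q)\big).
\]
Propositions \ref{easyprop} and \ref{subprop} hold in every rank, and so the three assertions follow as before.

\end{document}
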